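\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\corank}{corank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
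\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A Short Proof of the 2-Adic Kida-Type Formula]
{A Short Proof of the 2-Adic Kida-Type Formula for Chromatic Selmer Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be an elliptic curve whose reduction at $2$ is good and
supersingular. Adachi proved a Kida-type formula for the chromatic
($\sharp/\flat$) Selmer groups of $E$ over a real quadratic field unramified
at $2$. We give a short proof of this formula. The global input is
Poitou--Tate duality and the Greenberg--Wiles formula for the single finite
module $E[2]$. The structure of the local conditions is read off from the two
lowest layers of the cyclotomic tower. The same argument gives the difference
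formula for quadratic twists, with no hypothesis on the conductor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\noindent
Fix an elliptic curve $E/\Q$ whose reduction at $2$ is good and supersingular.
We write $M^{\cyc}$ for the cyclotomic $\Z_2$-extension of a number field $M$,
and $\Lambda$ for the Iwasawa algebra of $\Gal(\Q^{\cyc}/\Q)$. At a
supersingular prime $p$, the classical Selmer group is not cotorsion.
Kobayashi \cite{Kob03} found cotorsion substitutes when $p$ is odd and $a_p=0$,
and Sprung \cite{Spr12} treated general $a_p$ by means of chromatic Coleman
maps. Adachi \cite{Ada26} recently defined the chromatic Selmer groups at $p=2$
and proved a Kida-type formula for them. The purpose of this paper is to give a
simpler proof of that formula.

To state it, let $F=\Q(\sqrt D)$ be a real quadratic field unramified at $2$,
so that $D>1$ is square-free and $D\equiv1\pmod4$. Fix
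$\star\in\{\sharp,\flat\}$. For $M=\Q$ or $F$, let $\Sel^\star(E/M^{\cyc})$ be
the Selmer group with the $\star$-condition at every prime above $2$
(Definition \ref{dfn:Sel}); for $M=F$ it is written
$\Sel^{\vec s_\star}(E/F^{\cyc})$ in \cite{Ada26}. Its Iwasawa invariants, when
defined, are denoted by $\mu^\star(E/M)$ and $\lambda^\star(E/M)$.

Among the primes $\fw\nmid2$ of $F^{\cyc}$, let $P_1$ consist of those where
$E$ is split multiplicative, and $P_2$ of those where $E$ is good and
$E(F^{\cyc}_\fw)[2]\ne0$. Put $e'_E(\fw):=0$ if $E$ is additive at the prime of
$\Q^{\cyc}$ below $\fw$. Otherwise, let $e'_E(\fw)$ be the ramification index
of $\fw$ over $\Q^{\cyc}$.

\begin{thm}[Theorem \ref{thm:Kida}; {\cite[Theorem 1.1]{Ada26}}]\label{main:Kida}
Suppose that $\Sel^\star(E/\Q^{\cyc})$ is $\Lambda$-cotorsion with
$\mu^\star(E/\Q)=0$. Then $\Sel^\star(E/F^{\cyc})$ is $\Lambda$-cotorsion with
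$\mu^\star(E/F)=0$, and
\begin{equation}\label{eq:Kida}
\lambda^\star(E/F)=2\lambda^\star(E/\Q)+\sum_{\fw\in P_1}(e'_E(\fw)-1)
+2\sum_{\fw\in P_2}(e'_E(\fw)-1).
\end{equation}
\end{thm}

The proof in \cite{Ada26} computes a Herbrand quotient, after
Hachimori--Matsuno \cite{HM99} and Matsuno \cite{Mat08}. It uses generators and
relations for the formal group at every layer, the Cassels--Poitou--Tate
sequences for $E[2^\infty]$ over both $\Q^{\cyc}$ and $F^{\cyc}$, the spectral
sequences of Jannsen and Hochschild--Serre, and the freeness of local Iwasawa
cohomology.

We instead split the Selmer group over $F^{\cyc}$ into those of $E$ and its
twist $E^D$, and use $E[2]=E^D[2]$. The main step is Proposition
\ref{prop:global}: counting in the cohomology of $E[2]$ shows that a dual
Selmer group vanishes in the limit. This gives at once the surjectivity of
localization modulo $2$ and the divisibility of the Selmer group. A real place
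merely contributes a factor $2$ to the count.

We also obtain a formula for the twist. For an odd prime $\ell$, put
$n_\ell:=v_2((\ell^2-1)/8)$. For an elliptic curve $C/\Q$, put $r_\ell(C):=1$
if $C$ is multiplicative at $\ell$, $r_\ell(C):=2$ if $C$ is good at $\ell$ and
$\widetilde C(\F_\ell)$ has even order, and $r_\ell(C):=0$ otherwise.

\begin{thm}[Theorem \ref{thm:twist}]\label{main:twist}
Under the hypothesis of Theorem \ref{main:Kida}, the group
$\Sel^\star(E^D/\Q^{\cyc})$ is $\Lambda$-cotorsion with $\mu^\star(E^D/\Q)=0$,
and
\begin{equation}\label{eq:twist}
\lambda^\star(E^D/\Q)=\lambda^\star(E/\Q)
+\sum_{\ell\mid D}2^{n_\ell}\bigl(r_\ell(E)-r_\ell(E^D)\bigr).
\end{equation}
\end{thm}

If $E$ has square-free conductor, then $E^D$ is additive at each $\ell\mid D$,
and \eqref{eq:twist} becomes \cite[Theorem 1.3]{Ada26}.

The idea of deducing a Kida-type formula from congruences between twists is due
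to Pollack--Weston \cite{PW06}; see also Hatley--Lei \cite{HL19}. It builds on
the method of Greenberg--Vatsal \cite{GV00}, which Kim \cite{Kim09} adapted to
signed Selmer groups. These works assume that $p$ is odd. In the version used by
Pollack--Weston, one first proves, by twisting, a surjectivity theorem for
$p^\infty$-coefficients and the absence of finite submodules. The surjectivity
modulo $p$ is deduced afterwards \cite[\S\S1.4, 2.3]{Wes05}. We run the duality
argument modulo $2$ from the start, so that neither theorem is needed as input.
Residual signed Selmer groups for odd $p$ are also studied by Nuccio--Sujatha
\cite{NS21}, whose comparison of $\lambda$-invariants assumes the absence of
finite submodules. Kataoka \cite{Kat24} obtains Kida-type formulae for odd $p$
from perfect Selmer complexes.

\begin{rem}
The local points and Coleman maps go back to \cite{Kob03,Spr12,Kat21}. For
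$p=2$, the trace relations, the images of the Coleman maps and their behavior
under base change and twisting are found in
\cite[\S\S2.1, 2.4, 3.1, 3.3]{Ada26}. We prove what we need of these facts, and
take only the definitions from \cite{Ada26}.
\end{rem}

\subsection*{Organization of the paper}
In \S\ref{sec:local}, we define the Selmer groups and establish two properties
of the local condition at $2$ (Proposition \ref{prop:local}). Section
\ref{sec:global} deduces both theorems from these properties.

\section{$2$-adic chromatic Selmer groups}\label{sec:local}

Let $k$ be $\Q_2$ or its unramified quadratic extension, and accordingly let
$\zeta$ be $1$ or a primitive cube root of unity. Fix a compatible system
$(\zeta_{2^n})_n$ of primitive $2^n$-th roots of unity. For $n\ge-2$, put
$k_n:=k(\zeta_{2^{n+2}})$ and $G_n:=\Gal(k_n/\Q_2)$, and let
$\fm_n\subset\cO_n$ be the maximal ideal and the ring of integers of $k_n$.
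With $k_\infty:=\bigcup_nk_n$, we have
\[
\Gal(k_\infty/\Q_2)=G_0\times\Gamma,\qquad G_0=\langle\varphi,\delta\rangle,
\qquad\Gamma=\Gal(k_\infty/k_0).
\]
Here $\varphi$ is the Frobenius on $k$ and fixes $\mu_{2^\infty}$, while
$\delta$ fixes $k$ and inverts $\mu_{2^\infty}$. We identify $\Gamma$ with
$\Gal(\Q^{\cyc}/\Q)$, fix a generator $\gamma$, and put $T:=\gamma-1$. The
rings $R_n:=\Z_2[G_n]$ and $R:=\varprojlim R_n=R_0\llbracket T\rrbracket$ are
local.

\subsection{Local points}
Put $a:=a_2(E)\in\{0,\pm2\}$. Let $\hE$ be the formal group of a minimal model
of $E$, and $\log$ its logarithm. The non-zero points of $E[2]=\hE[2]$ are the
roots of an Eisenstein cubic, so
\begin{equation}\label{eq:torsion}
E(k_\infty)[2]=0.
\end{equation}
Hence $\log$ is injective on $\hE(\fm_n)$, and $P\in\hE(\fm_n)$ is fixed by
every automorphism that fixes $2P$. Also, in Galois extensions inside
$k_\infty$, local or global, restriction identifies $H^1(-,E[2^\infty])$ with
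the invariants upstairs, and $H^1(-,E[2])=H^1(-,E[2^\infty])[2]$.

The derivative $\log'(X)$ is integral, and its linear coefficient is even by
supersingularity. Thus $\frac12\log(2X)\equiv X\pmod2$, with coefficients
tending to zero, and therefore
\begin{equation}\label{eq:log}
\log\hE(2\cO_n)=2\cO_n.
\end{equation}
Put $x_{-1}:=0$, $x_0:=1$ and $2x_j:=ax_{j-1}-x_{j-2}$ for $j\ge1$. For
$n\ge-2$, put
\[
\eta_n:=2(3-a\varphi)^{-1}\zeta^{\varphi^n},\qquad
\pi_n:=\zeta^{\varphi^n}(\zeta_{2^{n+2}}-1).
\]

\begin{lem}\label{lem:points}
For $n\ge-2$ there is a unique $d_n\in\hE(\fm_n)$ with
\begin{equation}\label{eq:dn}
\log d_n=\eta_n+\sum_{j=0}^{n+1}x_j\pi_{n-j}.
\end{equation}
We have $d_{-1}=(a-2\varphi)d_{-2}$, and
$\Tr_{k_n/k_{n-1}}d_n=ad_{n-1}-d_{n-2}$ for $n\ge0$.
\end{lem}

\begin{proof}
Put $g_j:=(X+\zeta)^{2^j}-\zeta^{2^j}$ and $f:=\sum_{j\ge0}x_jg_j$. Then $f'$
is integral with unit constant term, and $2f-af^\varphi(g_1)+f(g_2)=2X$. Hence
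$2f(X)-af^\varphi(X^2)+f(X^4)\equiv0\pmod2$; that is, $f$ has the same Honda
type $t^2-at+2$ as $\log$. By Honda's theorem \cite{Hon70}, logarithms of the
same type define isomorphic formal groups, so $\log^{-1}\circ f^{\varphi^n}$
has integral coefficients. Its value at $\pi_n$ has logarithm
$\sum_jx_j\pi_{n-j}$, and $\eta_n$ is the logarithm of a point by
\eqref{eq:log}. This gives $d_n$.

Since $\pi_{-1}=-(3-a\varphi)\eta_{-1}$, we get
$\log d_{-1}=(a-2\varphi)\eta_{-2}$. For $n\ge0$, the trace of $\pi_n$ is
$-(3-a\varphi)\eta_n$. So the trace of \eqref{eq:dn} is
\[
a\eta_{n-1}-\eta_{n-2}+\sum_{j=1}^{n+1}(ax_{j-1}-x_{j-2})\pi_{n-j}
=a\log d_{n-1}-\log d_{n-2}.\qedhere
\]
\end{proof}

\subsection{Coleman maps and Selmer groups}
Let $H^1_{\Iw}:=\varprojlim H^1(k_n,T_2E)$, and let
$(\,,)_n:\hE(\fm_n)\times H^1(k_n,T_2E)\to\Z_2$ be the Tate pairing. For
$z=(z_n)\in H^1_{\Iw}$ and $n\ge0$, put
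\[
\theta_n(z):=\sum_{g\in G_n}(gd_n,z_n)_n\,g\in R_n.
\]
Put $\omega_n:=\gamma^{-2^n}-1$, so that $R_n=R/(\omega_n)$, and
$\Phi_n:=\omega_n/\omega_{n-1}=1+\gamma^{-2^{n-1}}$.

\begin{lem}\label{lem:Col}
There are unique lifts $u_n=u_n(z)\in R$ of the $\theta_n(z)$ such that
\begin{equation}\label{eq:rec}
u_{n+1}=au_n-\Phi_nu_{n-1}\qquad(n\ge1).
\end{equation}
The maps $z\mapsto u_n(z)$ are continuous and $R$-linear.
\end{lem}

\begin{proof}
By the trace relation, any lifts satisfy \eqref{eq:rec} modulo $\omega_n$. So
if $u_{n+1},u_n$ lift $\theta_{n+1},\theta_n$, then $(au_n-u_{n+1})/\Phi_n$
lies in $R$ and lifts $\theta_{n-1}$. Descending in this way solves the problem
up to any given level, and compactness of $R^2$ gives a solution at all levels.

The difference of two solutions is a sequence $\omega_nh_n$ with
$h_{n-1}=ah_n-\Phi_{n+1}h_{n+1}$. As $a$ and $\Phi_{n+1}$ are non-units, the
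ideal generated by all the $h_n$ is zero by Nakayama's lemma. Uniqueness gives
linearity. Continuity holds because $z\mapsto(u_n)_n$ has closed graph and
compact target.
\end{proof}

\begin{dfn}\label{dfn:Col}
Put $\Col^\flat:=-u_0$ and $\Col^\sharp:=-u_1$. Let
$E^\star_k\subset H^1(k_\infty,E[2^\infty])$ be the annihilator of
$\Ker\Col^\star$ under Tate duality.
\end{dfn}

\begin{rem}
These are the maps of \cite[\S2.2]{Ada26}. There one constructs
$(y_1,y_2)\in R^2$ such that the first entry of
$(y_1,y_2)\prod_{j=1}^n\left(\begin{smallmatrix}a&\Phi_j\\-1&0\end{smallmatrix}\right)$
lifts $\theta_n(z)$ for all $n\ge0$, and sets
$(\Col^\sharp,\Col^\flat)=(y_2-ay_1,-y_1)$. These entries satisfy
\eqref{eq:rec}, so they are the $u_n$. In particular $u_0=y_1$ and
$u_1=ay_1-y_2$.
\end{rem}

Let $\Sigma$ be a finite set of places of $\Q$ containing $\infty$, the
divisors of $2D$ and the bad primes of $E$. Let $\Q_\Sigma$ be the maximal
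extension of $\Q$ unramified outside $\Sigma$. For $B\subset\Q_\Sigma$, we
abbreviate $H^i(\Q_\Sigma/B,-)$ to $H^i(B,-)$. The localization of an infinite
extension means the union of the completions of its finite layers.

\begin{dfn}\label{dfn:Sel}
For $M=\Q$ or $F$, the group $\Sel^\star(E/M^{\cyc})$ consists of the classes
in $H^1(M^{\cyc},E[2^\infty])$ that vanish at all places above
$\Sigma\setminus\{2\}$, including the real ones, and restrict into
$E^\star_{M_\fp}$ for every prime $\fp\mid2$ of $M$.
\end{dfn}

In \cite[\S2.3]{Ada26}, the conditions at finite places are imposed on
invariant classes over $M(\mu_{2^\infty})$. This gives the same group, by
\eqref{eq:torsion} and because odd primes split in
$M(\mu_{2^\infty})/M^{\cyc}$. Recall that such a group $\cS$ is
$\Lambda$-cotorsion with $\mu=0$ if and only if $\cS[2]$ is finite, and that
then $\lambda=\corank\cS$. All coranks are taken over $\Z_2$.

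\subsection{The local condition at $2$}

\begin{lem}\label{lem:image}
The image of $\Col^\star$ is $c_\star R_0\oplus TR$, where $c_\flat:=1$ and
\[
c_\sharp:=a-(a-2\varphi)\nu^{-1}(1+\delta),\qquad
\nu:=a(a-2\varphi)-1\in R_0^\times.
\]
\end{lem}

\begin{proof}
The Kummer map $\hE(\fm_n)\otimes\Q_2/\Z_2\to H^1(k_\infty,E[2^\infty])$ is
injective by \eqref{eq:torsion}. Dually, every linear form
$h:\hE(\fm_n)\to\Z_2$ equals $(-,z_n)_n$ for some $z\in H^1_{\Iw}$. Put
$N:=\sum_{g\in G_0}g$. Lemma \ref{lem:points} gives $(1+\delta)d_0=\nu d_{-2}$,
and hence $(1+\gamma)d_1=ad_0-d_{-1}=c_\sharp d_0$.

\emph{Layer $0$.} The point $Nd_0\in\hE(2\Z_2)$ has logarithm
$\Tr_{k/\Q_2}(\nu\eta_{-2})\in2\Z_2^\times$. By \eqref{eq:log} it is not
divisible by $2$ in $\hE(2\Z_2)$, hence not in $\hE(\fm_0)$. Choose $h$ with
$h(Nd_0)$ odd. Then $\theta_0(z)$ is a unit, and so $u_0$ is surjective. Since
$u_1\equiv c_\sharp u_0\pmod T$, it remains to show that $T$ lies in the image
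of $u_1$.

\emph{Layer $1$.} By \eqref{eq:dn}, $\log Nd_1\in\pm\sqrt2+\Q_2$. Suppose that
$Nd_1\in2P+\hE(\fm_0)$ with $P\in\hE(\fm_1)$. As $\gamma\zeta_8=-\zeta_8$, we
get $\log((1-\gamma)P)=\pm\sqrt2$. But $\gamma$ acts trivially on
$\cO_1/2\cO_1$, so $(1-\gamma)P\in\hE(2\cO_1)$, contradicting \eqref{eq:log}.
Thus there is a linear form $h$ on the free $\Z_2$-module
$\hE(\fm_1)/\hE(\fm_0)$ with $h(Nd_1)$ odd. For a corresponding $z$,
\[
\theta_1(z)=(1-\gamma)\sum_{g\in G_0}h(gd_1)g,
\]
and the sum is a unit. Since $(\omega_1)=(T(T+2))$, we get
$u_1(z)\in TR^\times$.
\end{proof}

The twist $E^D$ is also good and supersingular at $2$. From now on we identify
it with $E$ over $F$. For $C\in\{E,E^D\}$, the local condition at $2$ in
$\Sel^\star(C/\Q^{\cyc})$ is
\[
L(C):=(C^\star_{\Q_2})^{\delta=1}\subset H^1(\Q_2^{\cyc},C[2^\infty]).
\]

\begin{prop}\label{prop:local}
Let $C\in\{E,E^D\}$.
\begin{enumerate}
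\item The Pontryagin dual of $L(C)$ is isomorphic to a non-zero ideal of
$\Lambda$.
\item For $\fp\mid2$ and $k=F_\fp$, the group $L(C)$ is the inverse image of
$E^\star_k$ under
$\res:H^1(\Q_2^{\cyc},C[2^\infty])\to H^1(k_\infty,E[2^\infty])$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi:G_0\to\{\pm1\}$ be a character with $\psi(\delta)=1$, and extend it
to $\psi:R\to\Lambda$. Then $\psi(c_\star)\ne0$: indeed
$\psi(c_\sharp)\equiv a\pmod4$, and $\psi(c_\sharp)=\pm4$ if $a=0$. By Lemma
\ref{lem:image}, the $\psi$-eigenspace $(E^\star_k)^\psi$ has dual
\[
(c_\star R_0\oplus TR)\otimes_{R_0,\psi}\Z_2
=\psi(c_\star)\Z_2\oplus T\Lambda\subset\Lambda.
\]
Here we used that $c_\star R_0\otimes_{R_0,\psi}\Z_2$ is a cyclic
$\Z_2$-module, so that its surjection onto $\psi(c_\star)\Z_2\cong\Z_2$ is
bijective. Taking $k=\Q_2$ and applying this to $C$ proves (1). We also see
that
\begin{equation}\label{eq:eigen}
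(E^\star_k)^\psi\text{ is the image of the Pontryagin dual of }
\psi\circ\Col^\star:H^1_{\Iw}\to\Lambda.
\end{equation}

For (2), mark with a prime the objects attached to $C$ over $\Q_2$, and write
$\log_C$ for its logarithm. As both curves have good reduction,
$\log=s\log_C$ for a unit $s$ of $k$. If $k=\Q_2$, then $d'_n=sd_n$, so the
Coleman maps differ by $s$ and we are done.

Let $k\ne\Q_2$. Put $\eps:=1$ if $C=E$ and $\eps:=-1$ if $C=E^D$. Then
$s^\varphi=\eps s$, $a'=\eps a$ and $x'_j=\eps^jx_j$. The unit
$t:=\zeta+\eps\zeta^2$ satisfies $t^\varphi=\eps t$ and
$(1+\eps\varphi)\zeta^{\varphi^m}=\eps^mt$. Applying $1+\eps\varphi$ to
\eqref{eq:dn} term by term gives $\eps^nt\log_Cd'_n$. Hence
\[
(1+\eps\varphi)d_n=b\,\eps^nd'_n,\qquad b:=t/s\in\Z_2^\times.
\]
So the substitution $\varphi\mapsto\eps$ sends $\theta_n(z)$ to
$b\,\eps^n\theta'_n(\cores z)$, with corestriction taken for $T_2C$. The
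sequence $b\,\eps^nu'_n(\cores z)$ satisfies \eqref{eq:rec}. By the uniqueness
in Lemma \ref{lem:Col}, it is the image of the sequence $u_n(z)$. Taking
$\psi(\varphi)=\eps$ and letting $\psi'$ be trivial, we obtain
\[
\psi\circ\Col^\star=\pm b\,\psi'\circ(\Col^\star)'\circ\cores.
\]
Dualizing and using \eqref{eq:eigen} gives $(E^\star_k)^\psi=\res L(C)$. This
proves (2), since $\res$ is injective and takes values in the
$\psi$-eigenspace.
\end{proof}

\section{The Kida-type formula}\label{sec:global}

\subsection{The residual Selmer group}
Let $C\in\{E,E^D\}$, and put $A:=C[2^\infty]$ and $L:=L(C)$. The Galois module
$V:=C[2]=E[2]$ does not depend on $C$, and it is self-dual by the Weil pairing.
For a number field $B\subset\Q_\Sigma$, put
$H^i_\loc(B,-):=\bigoplus_vH^i(B_v,-)$, where $v$ runs over the places above
$\Sigma$.

We use global duality in the following form
\cite[(8.6.10), (8.7.9)]{NSW08}. Let $W=\bigoplus_vW_v\subset H^1_\loc(B,V)$,
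and let $S,S^*\subset H^1(B,V)$ be the inverse images of $W$ and of its
annihilator $W^\perp$. Then the sequence
\begin{equation}\label{eq:PT}
H^1(B,V)\to H^1_\loc(B,V)/W\to(S^*)^\vee\to H^2(B,V)\to H^2_\loc(B,V)
\end{equation}
is exact, and
\begin{equation}\label{eq:GW}
\# S^*=\# S\cdot\prod_v\frac{\# V(B_v)}{\# W_v}.
\end{equation}
Also, a cofinitely generated $\Z_2$-module $Y$ satisfies
\begin{equation}\label{eq:index}
\dim_{\F_2}Y[2]-\dim_{\F_2}Y/2Y=\corank Y.
\end{equation}

Let $B_n\subset\Q^{\cyc}$ be the layer of degree $2^n$, and put
\[
H^i_\loc(\Q^{\cyc},-):=\varinjlim H^i_\loc(B_n,-),\qquad
J:=H^1_\loc(\Q^{\cyc},A)/L.
\]
Then $\Sel^\star(C/\Q^{\cyc})$ is the kernel of $H^1(\Q^{\cyc},A)\to J$.

\begin{prop}\label{prop:global}
If $\Sel^\star(C/\Q^{\cyc})[2]$ is finite, then $H^1(\Q^{\cyc},V)\to J[2]$ is
surjective and $\Sel^\star(C/\Q^{\cyc})$ is divisible.
\end{prop}

\begin{proof}
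By Proposition \ref{prop:local}(1), $L$ is divisible. Hence
$H^1_\loc(\Q^{\cyc},V)$ maps onto $J[2]$. Let $W_n=\bigoplus_vW_{n,v}$ be the
kernel of $H^1_\loc(B_n,V)\to J$, and let $S_n,S_n^*$ be the corresponding
Selmer groups. The order of $S_n$ is bounded, since $S_n$ embeds in
$\Sel^\star(C/\Q^{\cyc})[2]$. The factors in \eqref{eq:GW} are as follows.
\begin{itemize}
\item At each of the $2^n$ real places, $W_{n,v}\cong A(\R)/2A(\R)$. As $A(\R)$
has corank $1$, the factor is $2$ by \eqref{eq:index}.
\item At the place above $2$, we have $V(B_{n,v})=0$ and
$W_{n,v}\cong L[2]^{\Gamma^{2^n}}$. By Proposition \ref{prop:local}(1), the
dual of $L[2]$ has $\F_2\llbracket T\rrbracket$ as a quotient. So the factor is
at most $2^{-2^n}$.
\item The odd places are bounded in number, and each factor is at most $4$.
\end{itemize}
Thus $\# S_n^*$ is bounded, and the limit $\varprojlim S_n^*$ under
corestriction is finite. An element $(y_n)$ of it is therefore fixed by
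$\gamma^{2^n}$ for all large $n$. For these $n$,
\[
\res y_n=\res\cores y_{n+1}=(1+\gamma^{2^n})y_{n+1}=2y_{n+1}=0.
\]
Restriction is injective by \eqref{eq:torsion}, so $\varprojlim S_n^*=0$. The
direct limit of \eqref{eq:PT} now shows that $H^1(\Q^{\cyc},V)\to J[2]$ is
surjective and that $H^2(\Q^{\cyc},V)\to H^2_\loc(\Q^{\cyc},V)$ is injective.

Let $x\in\Sel^\star(C/\Q^{\cyc})$. Its localization lies in $L=2L$. Hence its
coboundary in $H^2(\Q^{\cyc},V)$ for $0\to V\to A\xrightarrow{2}A\to0$ is
locally trivial, and so is zero. Write $x=2y$ with $y\in H^1(\Q^{\cyc},A)$.
The image of $y$ in $J$ lies in $J[2]$, so it is also the image of some
$y'\in H^1(\Q^{\cyc},V)$. Then $y-y'$ is a Selmer class and $2(y-y')=x$.
\end{proof}

Let $\overline S\subset H^1(\Q^{\cyc},V)$ consist of the classes whose image in
$J$ vanishes above $2$ and $\infty$. \emph{This group is the same for $E$ and
$E^D$.} Indeed, by Proposition \ref{prop:local}(2), the condition at $2$ says
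for either curve that the class maps into $E^\star_{F_\fp}$. The conditions at
$\infty$ agree because $F$ is real.

For an odd prime $v$ of $\Q^{\cyc}$, put
$r_v(C):=\corank C(\Q^{\cyc}_v)[2^\infty]$. Sums over $v$ below run over the
finitely many odd primes of $\Q^{\cyc}$ above $\Sigma$.

\begin{cor}\label{cor:compare}
If $\Sel^\star(E/\Q^{\cyc})[2]$ is finite, then so are $\overline S$ and
$\Sel^\star(E^D/\Q^{\cyc})[2]$, and
\[
\lambda^\star(E/\Q)+\sum_vr_v(E)=\dim_{\F_2}\overline S
=\lambda^\star(E^D/\Q)+\sum_vr_v(E^D).
\]
\end{cor}

\begin{proof}
For $v\mid\ell$, the field $\Q^{\cyc}_v$ is the unramified $\Z_2$-extension of
$\Q_\ell$ and contains $\mu_{2^\infty}$. So its absolute Galois group has a
normal subgroup $U$ of odd (supernatural) order with quotient $\Z_2$. If $\tau$
generates this quotient, then $H^0(\Q^{\cyc}_v,V)$ and $H^1(\Q^{\cyc}_v,V)$ are
the kernel and cokernel of $\tau-1$ on $V^U$, and thus have the same order. The
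group $H^1(\Q^{\cyc}_v,A)[2]$ is the quotient of the latter by
$A(\Q^{\cyc}_v)/2$, so it has dimension $r_v(C)$ by \eqref{eq:index}.

Now consider the exact sequence
\[
0\to\Sel^\star(C/\Q^{\cyc})[2]\to\overline S\to
\bigoplus_vH^1(\Q^{\cyc}_v,A)[2].
\]
Taking $C=E$ and then $C=E^D$ proves the finiteness assertions. By Proposition
\ref{prop:global}, for both curves the last map is surjective and its kernel
has dimension $\lambda^\star(C/\Q)$.
\end{proof}

\subsection{Proof of the formula}

\begin{lem}\label{lem:odd}
Let $K$ be the localization of $\Q^{\cyc}$ or $F^{\cyc}$ at an odd prime.
Multiplicative reduction over $K$ is split. The corank of $C(K)[2^\infty]$ is
$1$ if $C/K$ is multiplicative, $2$ if $C/K$ is good and $C(K)[2]\ne0$, and $0$
otherwise.
\end{lem}

\begin{proof}
The residue field $\kappa$ contains $\mu_{2^\infty}$, and its absolute Galois
group has odd order. The component group is finite, so the corank is that of
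$\widetilde C_{\mathrm{ns}}(\kappa)[2^\infty]$. This settles the multiplicative
and additive cases. In the good case, the Galois image in $\mathrm{GL}_2(\Z_2)$
has odd order, so it embeds in $\mathrm{GL}_2(\F_2)$. It is either trivial, or
of order $3$ with no non-zero fixed point on $C[2]$.
\end{proof}

\begin{thm}\label{thm:Kida}
If $\Sel^\star(E/\Q^{\cyc})$ is $\Lambda$-cotorsion with $\mu=0$, then so is
$\Sel^\star(E/F^{\cyc})$, and \eqref{eq:Kida} holds.
\end{thm}

\begin{proof}
Let $\sigma$ generate $\Gal(F^{\cyc}/\Q^{\cyc})$. It acts on
$\cS:=\Sel^\star(E/F^{\cyc})$; let $\cS^\pm$ be the subgroup where
$\sigma=\pm1$. Put $E^+:=E$ and $E^-:=E^D$. By \eqref{eq:torsion}, restriction
identifies $H^1(\Q^{\cyc},E^\pm[2^\infty])$ with
$H^1(F^{\cyc},E[2^\infty])^{\sigma=\pm1}$. The local conditions correspond at
$2$ by Proposition \ref{prop:local}(2), and at $\infty$ because $F$ is real. At
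odd primes, the kernel of local restriction is killed by $2$. Hence
\[
\cS^+[2]\subset\overline S,\qquad
2\cS^\pm\subset\Sel^\star(E^\pm/\Q^{\cyc})\subset\cS^\pm.
\]
The kernel and image of $\sigma-1$ on $\cS[2]$ both lie in the finite group
$\cS^+[2]$. So $\cS[2]$ is finite, which is the first assertion. As
$\corank\cS=\corank\cS^++\corank\cS^-$, Corollary \ref{cor:compare} gives
\[
\lambda^\star(E/F)=\lambda^\star(E/\Q)+\lambda^\star(E^D/\Q)
=2\lambda^\star(E/\Q)+\sum_v\bigl(r_v(E)-r_v(E^D)\bigr).
\]
An odd prime $v\nmid D$ splits in $F^{\cyc}$, so it contributes neither to this
sum nor to \eqref{eq:Kida}. A prime $v\mid D$ lies below a single ramified
prime $\fw$. Put $r_\fw:=\corank E(F^{\cyc}_\fw)[2^\infty]$, so that
$r_\fw=r_v(E)+r_v(E^D)$. By Lemma \ref{lem:odd}, $r_v(E)=0$ if $E$ is additive
at $v$. Otherwise $r_v(E)=r_\fw$, since the reduction and the residue field do
not change. In both cases $2r_v(E)=e'_E(\fw)r_\fw$, and so
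\[
r_v(E)-r_v(E^D)=(e'_E(\fw)-1)\,r_\fw.
\]
By Lemma \ref{lem:odd} again, $r_\fw$ is $1$ on $P_1$, $2$ on $P_2$, and $0$
elsewhere. This proves \eqref{eq:Kida}.
\end{proof}

\subsection{The difference formula for quadratic twists}

\begin{thm}\label{thm:twist}
If $\Sel^\star(E/\Q^{\cyc})$ is $\Lambda$-cotorsion with $\mu=0$, then so is
$\Sel^\star(E^D/\Q^{\cyc})$, and \eqref{eq:twist} holds.
\end{thm}

\begin{proof}
Apply Corollary \ref{cor:compare}, in which the terms with $v\nmid D$ cancel.
The number of primes $v$ above $\ell$ is the index of the closed subgroup
generated by $\ell$ in $\Z_2^\times/\{\pm1\}$, which is $2^{n_\ell}$. Since
$\Q^{\cyc}_v/\Q_\ell$ is a pro-$2$ extension, $C(\Q^{\cyc}_v)[2]\ne0$ if and
only if $C(\Q_\ell)[2]\ne0$. As this extension is unramified, Lemma
\ref{lem:odd} gives $r_v(C)=r_\ell(C)$.
\end{proof}

\end{document}
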